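\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{note}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A Short Proof of the Optimal Communication Cost for Updating Linear Functions under Sparse Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the function update problem of Prakash and M\'edard. A message changes in a few unknown positions, and a source that sees only the new message must update one or two receivers, each of which stores a linear function of the old one. Prakash and M\'edard found the least cost of linear encoding over large fields, and tied the optimal encoders to maximally recoverable codes. We give a short, self-contained proof of their point-to-point and broadcast theorems. The encoder is chosen one row at a time, using the fact that $q$ proper subspaces cannot cover a vector space over $\F$. The converse exhibits a subspace on which every valid encoder is injective. In the broadcast setting the argument gives more than the original statement: the converse holds for non-linear encoders, the two functions may have any ranks, and the condition on the field size is slightly weaker.
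\end{abstract}

\section{Introduction}\label{sec:intro}

We study how many symbols a source must send in order to refresh linear functions of a message that has undergone a sparse change. The problem arises in erasure coded storage, where each node holds such a function of a file. It was solved for one and for two receivers by Prakash and M\'edard~\cite{PM}. Our aim is a simpler proof of their solution.

\subsection{Point-to-Point Setting}

A receiver stores $Ax$, where $x\in\F^n$ is the message and $A$ is a matrix of rank $m_A$ over $\F$. The message changes to $z=x+e$, where $e$ is \emph{$\epsilon$-sparse}, i.e., has at most $\epsilon$ non-zero entries. The source knows $z$, but not $x$ or $e$, and sends $f(z)$. The encoder $f$ is \emph{valid for $A$} if some decoder computes $Az$ from $f(z)$ and $Ax$, for every $x$ and every $\epsilon$-sparse $e$. Its \emph{communication cost} is $\ell=\log_q|f(\F^n)|$. For a linear encoder $f(z)=Hz$, this is the rank of $H$.

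\subsection{Broadcast Setting}

Now a second receiver stores $Bx$, where $B$ has rank $m_B$, and both receivers hear the same transmission. We seek the least cost of an encoder that is valid for both $A$ and $B$.

\begin{example}\label{ex}
Let $n=5$ and $\epsilon=1$. Take distinct non-zero $a_1,\ldots,a_5\in\F$, and put $p_j=[a_1^j\ \cdots\ a_5^j]$. Let $A$ have rows $p_0,p_1,p_2$, and let $B$ have rows $p_2,p_3,p_4$. We will see that each receiver alone needs two symbols, while the two together need only three.
\end{example}

\subsection{Connection to Maximally Recoverable Codes}

Write $\cC_M$ for the row space of a matrix $M$, and $\cC|_S$ for the restriction of a linear code $\cC$ to the coordinates in $S\subseteq[n]=\{1,\ldots,n\}$.

\begin{defn}[\cite{PM}]\label{def:mrsc}
A $k$-dimensional subcode $\cD$ of $\cC$ is a maximally recoverable subcode (MRSC) of $\cC$ if $\dim\cD|_S=k$ for every $k$-element set $S$ with $\dim\cC|_S=k$.
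\end{defn}

The sets that matter for the update problem are the following.

\begin{defn}[Cores]\label{def:core}
Let $k_A=\min(m_A,2\epsilon)$. A core of $A$ is a set $S\subseteq[n]$ of size $k_A$ that indexes linearly independent columns of $A$. The family of all cores, which is non-empty, is denoted by $\cS_A$. We define $k_B$ and $\cS_B$ in the same way.
\end{defn}

In the language of \cite{GHSY,PM}, these are the $k_A$-cores of $\cC_A^\perp$. The saving due to broadcasting is measured by the parameter
\begin{equation}\label{eq:theta}
\theta=\min_{S\in\cS_A\cup\cS_B}\dim\,(\cC_A\cap\cC_B)|_S,
\end{equation}
which was introduced in \cite{PM} for $m_A,m_B>2\epsilon$. Since cores have $k_A$ or $k_B$ elements, $\theta\le\min(k_A,k_B)$.

\subsection{Summary of Results}

\begin{enumerate}
\item For one receiver, every valid encoder has cost at least $k_A$. The linear encoders that attain this cost are exactly those that generate $k_A$-dimensional MRSCs of $\cC_A$, and they exist if $q\ge|\cS_A|$ (Theorem~\ref{thm:p2p}).

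\item For two receivers, every valid encoder, linear or not, has cost at least $k_A+k_B-\theta$. A linear encoder attains this cost if $q\ge|\cS_A\cup\cS_B|$ (Theorem~\ref{thm:bc}).
\end{enumerate}

The second item contains the main broadcast theorem \cite[Theorem~V.5]{PM}. That theorem states that the optimal linear cost is $4\epsilon-\theta$ when $m_A,m_B>2\epsilon$ and $q>\max\big(\binom{n}{2\epsilon},\binom{n}{\theta}\big)$.

The proofs rest on three short lemmas and on elementary linear algebra. No result from the literature is assumed. We do not revisit the explicit code constructions of \cite{PM}, on which its cost theorems do not depend.

\subsection{Related Work}

\emph{Function Updates:} The point-to-point lower bound goes back to Nakkiran, Shah and Rashmi~\cite{NSR}. Prakash and M\'edard~\cite{PM} gave a necessary condition for a linear encoder to be valid, and remarked that it is sufficient. Ghosh and Natarajan~\cite[Theorem~1]{GN} proved both directions by comparing confusable inputs. Lemma~\ref{lem:valid} and criterion~\eqref{eq:crit} below recast that argument in terms of cores. The later works \cite{GN,MPMY} build on the point-to-point result, and we know of no proof of the broadcast theorem other than the one in \cite{PM}.

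That proof obtains its converse from a chain of rank inequalities, which applies to linear encoders. For achievability, it takes a subcode of $\cC_A\cap\cC_B$ and enlarges it to an MRSC of $\cC_A$ and to an MRSC of $\cC_B$. We keep this shape of the encoder. The existence of the enlarged, or \emph{sandwiched}, MRSCs is shown in \cite[Appendices~A and~D]{PM} by passing to a parity-check description, filling in linearly constrained indeterminates, arguing that the relevant determinants survive the constraints, bounding their degrees, and applying the Combinatorial Nullstellensatz. Lemma~\ref{lem:rows} replaces all of these steps.

\emph{Maximally Recoverable Codes:} These codes were introduced in \cite{CHL}; see \cite{BG} for a survey. Gopalan, Huang, Simitci and Yekhanin~\cite[Lemma~14]{GHSY} obtain $k$-dimensional MRSCs, with no prescribed subcode, by drawing random generator rows when $q>kn^k$. We also work with generator rows, but pick each one outside a union of subspaces. This device is standard in network coding, where it is used by Li, Yeung and Cai~\cite{LYC} and by Jaggi et al.~\cite{Jaggi}. We claim no novelty for the device itself.

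\emph{Zero-Error Function Computation:} Lower bounds from pairwise confusable inputs are classical~\cite{Wit}, and the one we use for a single receiver is that of \cite[Lemma~III.5]{PM}. For two receivers with coded side information, Sun and Jafar~\cite[Theorem~2]{SJ} prove an entropy bound by serving one receiver and then revealing all its knowledge to the other. Our broadcast converse is a counting version of that idea, applied to a worst-case core.

\medskip

Section~\ref{sec:mrc} proves the lemma that supplies all our codes. Sections~\ref{sec:p2p} and~\ref{sec:bc} treat one and two receivers, respectively, and Section~\ref{sec:conc} concludes.

\medskip

\emph{Notation:} All codes are linear, of length $n$, over $\F$. We view $\cC^\perp$ as a space of column vectors, so that $\cC_M^\perp=\ker M$. The subspace of vectors in $\F^n$ that vanish outside $S$ is denoted by $\F^S$, and $AV$ is the image of a subspace $V$ under $A$. Thus $A\F^S$ is the span of the columns of $A$ indexed by $S$. If $S\in\cS_A$, then $A$ is injective on $\F^S$ and $\dim\cC_A|_S=k_A$.

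\section{Existence of Maximally Recoverable Subcodes}\label{sec:mrc}

A single well-chosen row raises the rank of a subcode on many coordinate sets at once.

\begin{lem}\label{lem:rows}
Let $\cD\subseteq\cC$ be codes, let $\cS$ be a family of at most $q$ subsets of $[n]$, and let $t\ge0$ be an integer. There is a code $\cD'$ with $\cD\subseteq\cD'\subseteq\cC$ and $\dim\cD'\le\dim\cD+t$ such that, for all $S\in\cS$,
\[
\dim\cD'|_S=\min\big(\dim\cD|_S+t,\ \dim\cC|_S\big).
\]
\end{lem}

\begin{proof}
It is enough to treat $t=1$ and repeat. If $\cD|_S=\cC|_S$ for all $S\in\cS$, take $\cD'=\cD$. Otherwise, for each $S\in\cS$ with $\cD|_S\ne\cC|_S$, the set
\[
\{c\in\cC:\ c|_S\in\cD|_S\}
\]
is a proper subspace of $\cC$, and so has at most $|\cC|/q$ elements. There are at most $q$ such subspaces, and all contain $0$. Their union therefore has at most $1+q(|\cC|/q-1)<|\cC|$ elements. Pick $c\in\cC$ outside the union, and let $\cD'$ be the span of $\cD$ and $c$. This raises $\dim\cD|_S$ by one for every $S\in\cS$ on which it was below $\dim\cC|_S$.
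\end{proof}

\begin{note}
Let $s=\dim\cD\le k\le\dim\cC$, and let $\cS$ consist of the $k$-element sets with $\dim\cC|_S=k$. Suppose that $\dim\cD|_S=s$ for all $S\in\cS$, and that $q\ge\binom nk$. Then $t=k-s$ gives a $k$-dimensional MRSC of $\cC$ that contains $\cD$. This is the existence result for sandwiched MRSCs \cite[Lemma~V.2]{PM}.
\end{note}

\section{Communication Cost in the Point-to-Point Setting}\label{sec:p2p}

\subsection{Necessary and Sufficient Conditions}

We first identify the inputs that an encoder has to separate.

\begin{lem}\label{lem:valid}
An encoder $f$ is valid for $A$ if and only if $f(z)\ne f(z')$ whenever $A(z-z')$ is a non-zero vector of $A\F^S$ for some $S\in\cS_A$.
\end{lem}

\begin{proof}
A decoder exists if and only if $f$ separates every two inputs $z,z'$ that satisfy $Az\ne Az'$ and can occur with the same stored value. The latter means that $A(z-e)=A(z'-e')$ for some $\epsilon$-sparse $e,e'$. The differences $e-e'$ are exactly the $2\epsilon$-sparse vectors, so this says that $A(z-z')$ lies in the span of at most $2\epsilon$ columns of $A$.

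Among any such columns, a maximal independent set has at most $k_A$ elements and extends to a core. Conversely, a core has at most $2\epsilon$ elements. Hence the union of these spans is $\bigcup_{S\in\cS_A}A\F^S$.
\end{proof}

The next identity is used twice. With $M=H$ it tests a linear encoder, and with $M=B$ it gives the broadcast converse.

\begin{lem}\label{lem:dim}
For every matrix $M$ with $n$ columns and every $S\in\cS_A$,
\[
\dim\big(A\F^S\cap A\ker M\big)=k_A-\dim\,(\cC_A\cap\cC_M)|_S.
\]
\end{lem}

\begin{proof}
A vector $y\in\F^S$ satisfies $Ay\in A\ker M$ if and only if
\[
y\in\ker A+\ker M=(\cC_A\cap\cC_M)^\perp.
\]
This says that $y|_S$ is orthogonal to $(\cC_A\cap\cC_M)|_S$, so these vectors $y$ form a space of dimension $k_A-\dim\,(\cC_A\cap\cC_M)|_S$. Applying $A$, which is injective on $\F^S$, preserves this dimension.
\end{proof}

\subsection{Optimal Encoders and Maximally Recoverable Subcodes}

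\begin{thm}\label{thm:p2p}
The following hold in the point-to-point setting.
\begin{enumerate}
\item Every valid encoder has cost at least $k_A$.
\item A linear encoder $H$ is valid for $A$ if and only if
\begin{equation}\label{eq:crit}
\dim\,(\cC_A\cap\cC_H)|_S=k_A\quad\text{for all }S\in\cS_A.
\end{equation}
\item A linear encoder $H$ of cost $k_A$ is valid if and only if $\cC_H$ is an MRSC of $\cC_A$. Such an encoder exists if $q\ge|\cS_A|$.
\end{enumerate}
\end{thm}

\begin{proof}
1) By Lemma~\ref{lem:valid}, a valid encoder is injective on $\F^S$ for any core $S$, and $\F^S$ has $q^{k_A}$ elements.

2) By Lemma~\ref{lem:valid}, $H$ is valid if and only if $A\F^S\cap A\ker H=\{0\}$ for all $S\in\cS_A$. By Lemma~\ref{lem:dim}, this is \eqref{eq:crit}.

3) If $\dim\cC_H=k_A$, then \eqref{eq:crit} forces $\cC_H\subseteq\cC_A$. For a $k_A$-dimensional subcode of $\cC_A$, condition \eqref{eq:crit} is Definition~\ref{def:mrsc}. To obtain one, apply Lemma~\ref{lem:rows} to $\{0\}\subseteq\cC_A$ with $\cS=\cS_A$ and $t=k_A$.
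\end{proof}

\begin{note}
If $m_A\le2\epsilon$, then $H=A$ is optimal over every field. Otherwise $q\ge\binom{n}{2\epsilon}$ suffices, in place of $q>2\epsilon n^{2\epsilon}$ in \cite{PM}.

The conditions of \cite[Theorem~III.1]{PM} on a valid $H$ of arbitrary cost also follow. By \eqref{eq:crit}, the code $\cC_A\cap\cC_H$ has dimension at least $k_A$, and is an MRSC of $\cC_A$ when equality holds. If a $2\epsilon$-sparse $y$ is orthogonal to this code, then $Ay\in A\F^S\cap A\ker H$ for some core $S$, and so $Ay=0$.
\end{note}

\section{Broadcasting to Two Receivers}\label{sec:bc}

\subsection{Optimal Communication Cost for Arbitrary $A$ and $B$}

\begin{thm}\label{thm:bc}
Let $\theta$ be given by \eqref{eq:theta}. Over any finite field, every encoder that is valid for both $A$ and $B$ has cost
\[
\ell\ \ge\ k_A+k_B-\theta.
\]
If $q\ge|\cS_A\cup\cS_B|$, some linear encoder is valid for both and attains this bound.
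\end{thm}

\begin{proof}
We begin with the converse. Let $f$ be valid for both receivers. We find a subspace of dimension $k_A+k_B-\theta$ on which $f$ is injective.

By symmetry, assume that the minimum in \eqref{eq:theta} is attained at some $S\in\cS_A$. By Lemma~\ref{lem:dim}, the space $A\F^S\cap A\ker B$ has dimension $k_A-\theta$. Choose a preimage in $\ker B$ for each vector of a basis of this space, and let $L$ be the span of these preimages. Then $\dim L=k_A-\theta$, the matrix $B$ vanishes on $L$, and $A$ maps $L$ injectively into $A\F^S$.

Fix any $T\in\cS_B$. Since $B$ is injective on $\F^T$ and zero on $L$, the sum
\[
W=L\oplus\F^T
\]
is direct, and has dimension $k_A+k_B-\theta$. Take distinct $z,z'\in W$, and write $z-z'=u+v$ with $u\in L$ and $v\in\F^T$.
\begin{itemize}
\item If $v\ne0$, then $B(z-z')=Bv$ is a non-zero vector of $B\F^T$.
\item If $v=0$, then $A(z-z')=Au$ is a non-zero vector of $A\F^S$.
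\end{itemize}
In either case Lemma~\ref{lem:valid} gives $f(z)\ne f(z')$. Hence $\ell\ge\dim W$.

\emph{Proof of Achievability:} We choose $\theta$ rows that serve both receivers, and then complete them for each receiver separately. Apply Lemma~\ref{lem:rows} to $\{0\}\subseteq\cC_A\cap\cC_B$, with $\cS=\cS_A\cup\cS_B$ and $t=\theta$. By \eqref{eq:theta}, this gives a code $\cD\subseteq\cC_A\cap\cC_B$ of dimension at most $\theta$ with
\[
\dim\cD|_S=\theta\quad\text{for all }S\in\cS_A\cup\cS_B.
\]
Apply the lemma again, to $\cD\subseteq\cC_A$, with $\cS=\cS_A$ and $t=k_A-\theta$. This adds at most $k_A-\theta$ generators to $\cD$, and gives a code $\cD_A\subseteq\cC_A$ with $\dim\cD_A|_S=k_A$ for all $S\in\cS_A$. Construct $\cD_B\subseteq\cC_B$ from $\cD$ in the same way.

Let $H$ generate $\cD_A+\cD_B$. Its rank is at most
\[
\theta+(k_A-\theta)+(k_B-\theta)=k_A+k_B-\theta.
\]
Since $\cD_A\subseteq\cC_A\cap\cC_H$, condition \eqref{eq:crit} holds and $H$ is valid for $A$. Likewise, $H$ is valid for $B$.
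\end{proof}

\subsection{Special Cases}

Both broadcast theorems of \cite{PM} can be read off from Theorem~\ref{thm:bc}.

\emph{Ranks above $2\epsilon$:} If $m_A,m_B>2\epsilon$, then $k_A=k_B=2\epsilon$, and all cores are $2\epsilon$-element subsets of $[n]$. The optimal cost is therefore $4\epsilon-\theta$ as soon as $q\ge\binom{n}{2\epsilon}$. This gives \cite[Theorem~V.5]{PM}, without the requirement $q>\binom n\theta$.

\emph{Trivial intersection:} If $\cC_A\cap\cC_B=\{0\}$, then $\theta=0$, and the cost is $k_A+k_B$. For $\epsilon\ge1$ there are at most $2n^{2\epsilon}$ cores in all, and for $\epsilon=0$ there is only the empty one. Thus $q>2\epsilon n^{2\epsilon}$ suffices, which gives \cite[Theorem~V.1]{PM}.

\medskip

\emph{Example~\ref{ex} Revisited:} The rows $p_0,\ldots,p_4$ are independent, so $\cC_A\cap\cC_B$ is spanned by $p_2$. This vector has no zero entry, and hence $\theta=1$. As $k_A=k_B=2$, every valid broadcast encoder sends at least three symbols. Any two consecutive rows $p_j,p_{j+1}$ have rank two on every pair of coordinates. We may therefore take $p_2$ as the shared row, and complete it by $p_1$ for the first receiver and by $p_3$ for the second.

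\section{Conclusions}\label{sec:conc}

The cost theorems of Prakash and M\'edard follow from a description of the confusable inputs, one dimension identity, and a greedy choice of rows. The same argument shows that, over large fields, non-linear encoding does not lower the cost of updating two receivers. Our bound on the field size can still be as large as $\binom{n}{2\epsilon}$, and we have not addressed small fields, decoding complexity, or more than two receivers.

\end{document}
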